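\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\hR}{\hat R}
\newcommand{\hC}{\hat C}
\newcommand{\hT}{\hat T}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tsp}{\textsc{OlTSP}}
\newcommand{\darp}{\textsc{OlDARP}}

\title{Tight Dependence on the Cover Error\\ in Online Routing with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online traveling salesperson and dial-a-ride problems with a predicted request set. Bernardini et al.\ introduced a hierarchy $\Lambda_1\ge\Lambda_2\ge\dots\ge\Lambda_\infty$ of cover errors and gave a $(1+\alpha)$-consistent, $(2+2/\alpha)$-robust algorithm whose loss is linear in the largest error, $\Lambda_1$. We keep their consistency and robustness and bound the loss by $O(\log^2(2/\alpha))\cdot\Lambda_\infty$. For the salesperson problem the loss is also $O(\log 2k)\cdot\Lambda_k$ for every $k$. Both parts of the guarantee are asymptotically optimal for deterministic algorithms: the factor $\log^2(1/\alpha)$ cannot be avoided, and a bound in terms of the cover error forces robustness at least $2/\alpha-3$. If only consistency is required, robustness $1/\alpha+2+\alpha$ is possible.
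\end{abstract}

\section{Introduction}

We determine how much an online routing algorithm has to pay for an inaccurate forecast of its input.

\medskip\noindent\textbf{Online routing problems.}
In the \emph{online traveling salesperson problem} (\tsp), requests appear over time at points of a metric space. A unit-speed server must visit each request after its release and return to the origin as early as possible. In the \emph{online dial-a-ride problem} (\darp), each request is a ride from a source to a destination. The best deterministic competitive ratio is $2$ for both problems~\cite{AKR,AFLST}.

\medskip\noindent\textbf{Input predictions.}
Suppose that the algorithm is given a prediction $\hR$, of arbitrary size and quality, of the actual request set $R$. Its \emph{consistency} is its competitive ratio when $\hR=R$, and its \emph{robustness} is its ratio over all predictions. Bernardini, Lindermayr, Marchetti-Spaccamela, Megow, Stougie and Sweering~\cite{B} measure the quality of $\hR$ by the \emph{cover error} $\Lambda_k$. It charges for unexpected requests by detours from predicted ones, where up to $k$ requests may share a detour. Let $C^*$ be the optimal makespan. Their main routing result~\cite[Theorem~2]{B} is the competitive ratio
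\begin{equation}\label{eq:old}
\min\Big\{(1+\alpha)\Big(1+\frac{3\Lambda_1}{C^*}\Big),\ 2+\frac2\alpha\Big\}.
\end{equation}
They also show that consistency $1+\alpha$, for $\alpha<1/2$, forces robustness at least $1/\alpha-1$.

The error $\Lambda_1$ allows no sharing of detours. If one predicted request turns into $n$ actual requests on a segment between distance $\varepsilon/2$ and $\varepsilon$ from it, with the predicted release date, then $\Lambda_1\ge n\varepsilon$ while $\Lambda_\infty=O(\varepsilon)$. For large $n$, the first term of~\eqref{eq:old} therefore says nothing about an almost perfect prediction. In terms of $\Lambda_k$, it bounds the loss only by $O(k)\cdot\Lambda_k$.

\subsection{Our contributions}

\paragraph{A guarantee for the whole hierarchy.}
Our main result replaces the factor $k$ by one that is logarithmic in $k$ and stays bounded as $k\to\infty$. Logarithms are to base $2$ unless indicated.

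\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1]$, \tsp{} admits a deterministic algorithm whose competitive ratio is, simultaneously for all $k\in\{1,2,\dots,\infty\}$, at most
\[
\min\Big\{1+\alpha+O\big(\min\{\log 2k,\ \log^2(2/\alpha)\}\big)\cdot\frac{\Lambda_k}{C^*},\ \ 2+\frac2\alpha\Big\}.
\]
For \darp{} the same bound holds with $k=\infty$.
\end{theorem}

The hidden constant is absolute. It is larger than the constant in~\eqref{eq:old}, so the gain lies in the error measure. As in~\eqref{eq:old}, running time is not restricted.

\paragraph{Matching lower bounds.}
The factor in front of $\Lambda_\infty$ has the right order, even for algorithms that give up robustness.

\begin{theorem}\label{thm:lb}
If a deterministic algorithm for \tsp{} always has makespan at most $(1+\alpha)C^*+K\Lambda_\infty$, then $K=\Omega(\log^2(1/\alpha))$ as $\alpha\to0$.
\end{theorem}

We also explain the gap of a factor $2$ between the two robustness bounds of~\cite{B}. Each is asymptotically correct, for a different requirement on the algorithm.

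\begin{theorem}\label{thm:roblb}
Let $\alpha<2/5$. A deterministic algorithm for \tsp{} with makespan at most $(1+\alpha)C^*$ whenever $\Lambda_1=0$ has robustness at least $2/\alpha-3$.
\end{theorem}

\begin{theorem}\label{thm:pure}
For every $\alpha>0$, \tsp{} and \darp{} admit a deterministic algorithm with consistency $1+\alpha$ and robustness $1/\alpha+2+\alpha$.
\end{theorem}

\subsection{Further related work}

To our knowledge,~\eqref{eq:old} is the best previous bound in this model. For predictions of arbitrary size, Hu et al.~\cite{Hu} obtain robustness $3+2/\lambda$ for a trust parameter $\lambda$, with no error-dependent bound. When the number of requests is known, there are bounds in terms of distances between matched predicted and actual requests~\cite{Bampis,GLS,Hu}. Other work treats time windows~\cite{CC} and binary advice on waiting~\cite{Liang}.

Several of our ingredients have precedents. The delayed replay of the predicted tour is from~\cite{B}, and the fallback algorithm is from~\cite{Hu}. We share the cost of a spanning tree through threshold components, as in~\cite{JV}, and we group past stages into dyadic blocks, as in the logarithmic method~\cite{BS}. Our reservations are a form of prize-collecting clustering~\cite{GW}. Investing past cost in future requests is familiar from network design with deadlines~\cite{AT}, and the choice between paying now and joining a later solution resembles online selection~\cite{EL}. Theorem~\ref{thm:roblb} uses the re-requesting adversary of~\cite{AFLST,Lipmann}. Theorem~\ref{thm:pure} uses a geometric schedule like the one for online bidding with advice~\cite{ADJKR}.

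\subsection{Organization}

Section~\ref{sec:error} fixes the model. Section~\ref{sec:tsp} proves Theorems~\ref{thm:main} and~\ref{thm:pure}. The lower bounds are in Appendices~\ref{app:lb} and~\ref{app:rob}.

\section{The cover error}\label{sec:error}

We use the model of~\cite{B}. The server moves continuously, at speed at most $1$, in a geodesic metric space with distance $d$ and origin $o$. A request $(x,r)$ has a location and a release date, and request sets are finite. The server receives an end signal once it is at $o$ and all of $R$ has been served. We write $R_{\le\tau}$ for the requests released by time $\tau$. Let $\hT$ be an optimal tour for $\hR$, with makespan $\hC$. Its position at time $\tau$ is $\hT(\tau)$, and $\hT(\tau)=o$ for $\tau\ge\hC$.

A \emph{hyperedge} consists of a request set $Q$ and a request $(x,r)$. Its cost $\gamma$ is the least duration of a tour that leaves $x$ at time $r$, serves $Q$ and returns to $x$. In particular, all of $Q$ is released by time $r+\gamma$. Let $\Gamma_k(A,B)$ be the minimum cost of covering $A$ by hyperedges with $Q\subseteq A$, $|Q|\le k$ and $(x,r)\in B$. The cover error is
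\[
\Lambda_k=\Gamma_\infty(\hR,R)+\Gamma_k(R,\hR).
\]
Splicing the tours of a cover into an optimal tour for the covering set gives, as in~\cite{B},
\begin{equation}\label{eq:splice}
\hC\le C^*+\Gamma_\infty(\hR,R),\qquad C^*\le\hC+\Gamma_\infty(R,\hR).
\end{equation}

Our fallback is \textsc{Redesign}~\cite{Hu}. At every release it returns to $o$ and starts an optimal tour of the unserved requests.

\begin{lemma}\label{lem:redesign}
Any algorithm that switches to \textsc{Redesign} at the release date of an actual request finishes by time $3C^*$.
\end{lemma}
\begin{proof}
The last release occurs at a time $r\le C^*$, when the server is within distance $r$ of $o$. So the last tour starts by time $2C^*$, and it has length at most $C^*$.
\end{proof}

If $\hC=0$, then \textsc{Redesign} proves Theorems~\ref{thm:main} and~\ref{thm:pure}, by~\eqref{eq:splice}. We assume $\hC>0$ from now on.

\section{Online metric TSP with predictions}\label{sec:tsp}

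While the server follows $\hT$, it can serve an unexpected request by a detour now, or wait in the hope of sharing a later detour. We first solve this problem in isolation, then apply it along $\hT$, and finally add robustness.

\subsection{Serving requests from expiring anchors}\label{sec:anchors}

Let $m=2^\mu$ with $\mu\ge1$. We are given compact sets $A_1,\dots,A_m$ of \emph{anchors}, with $A_m\neq\emptyset$. Each request $v$ is a point that is revealed at the start of a stage $\st(v)\in\{1,\dots,m\}$. In stage $t$ the algorithm serves a set $S_t$ of revealed requests by buying a forest that connects each of them to a point of $A_t$. All requests must be served, and forests cannot be reused.

A \emph{group} is a set $Q$ of requests together with a walk that visits all of $Q$ and starts in some $A_t$ with $t\ge\max_{v\in Q}\st(v)$. We denote the length of the walk by $\ell(Q)$ and put
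\[
\kappa(k)=\min\{\log 2k,\ \mu^2\}.
\]

\begin{proposition}\label{prop:anchors}
There is a deterministic online algorithm whose forests have total length at most $22\sum_Q\kappa(|Q|)\,\ell(Q)$ for every partition of the requests into groups.
\end{proposition}

The algorithm postpones a request as long as it is linked to a future anchor by a chain of nearby objects. Served requests leave \emph{reservations} behind, which can be links in such chains. A region that has been expensive in the past thus keeps later requests waiting for longer.

An \emph{object} $\omega$ is a finite set of points with a radius $\rad(\omega)$. Its \emph{ball} consists of all points within distance $\rad(\omega)$ of that set. A request $v$ is an object with one point and radius $3\rho_v$, where
\[
\rho_v=d\Big(v,\ \bigcup_{t\ge\st(v)}A_t\Big).
\]
A \emph{chain} is a sequence of currently present objects followed by an anchor, in which each element meets the ball of its predecessor. A \emph{block of height $i$} is a set of stages of the form $\{j2^i+1,\dots,(j+1)2^i\}$. We write $\mst(Z)$ for the length of a minimum spanning tree of $Z$.

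\paragraph{Algorithm \textsc{Defer}, stage $t$.}
\begin{enumerate}
\item[(i)] Add the requests of stage $t$ as objects. An object is \emph{deferred} if it has a chain to an anchor in some $A_{t'}$ with $t'>t$. Let $S_t$ be the set of present requests that are not deferred.
\item[(ii)] Serve $S_t$ and give each $v\in S_t$ a \emph{share} $y_v\geq0$, as described below. Delete all objects that are not deferred.
\item[(iii)] For each block $I$ of height less than $\mu$ that ends with stage $t$, partition the requests served during $I$ as follows. Among the requests not yet placed, repeatedly take a nonempty set $Z$ that maximizes $y(Z)/\mu-\mst(Z)$, where $y(Z)=\sum_{v\in Z}y_v$. Add $Z$ as a new object, called a \emph{reservation of $I$}, whose radius is this maximum.
\end{enumerate}
The radii in~(iii) are nonnegative, since singletons are allowed. Nothing is deferred in stage $m$, so every request is served. We write $t_v$ for the stage in which $v$ is served.

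We now specify step~(ii). Let $\mathcal X_t$ be the set of objects that are not deferred and have a chain to $A_t$. All objects on such a chain belong to $\mathcal X_t$. Moreover, $\mathcal X_t$ contains every $v\in S_t$. Indeed, $v$ has a chain to an anchor of some stage $t'\ge t$. If $v$ is new, this follows from the definition of $\rho_v$. Otherwise, the chain that deferred $v$ in stage $t-1$ is still present. As $v$ is not deferred now, $t'=t$.

If $S_t\ne\emptyset$, consider the complete graph on $\mathcal X_t$ and one further vertex $A_t$, with distances between sets as edge lengths. The algorithm buys a minimum spanning tree of this graph, and a minimum spanning tree inside each reservation of $\mathcal X_t$.

To define the shares, fix $x\ge0$ and keep only the edges of length at most $x$. In each component that does not contain $A_t$, call the object of largest radius the \emph{leader at $x$}, breaking ties by a fixed order. Some chain leaves the component, so the leader has radius greater than $x$. Let $y_\omega$ be the measure of the set of all $x$ at which $\omega$ is a leader. Then
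\begin{equation}\label{eq:share}
y_\omega\le\rad(\omega).
\end{equation}

\begin{lemma}\label{lem:cost}
The forests of \textsc{Defer} have total length at most $2\sum_v y_v$, where the sum is over all requests.
\end{lemma}
\begin{proof}
The length of a minimum spanning tree is the integral over $x$ of the number of components minus one. In stage $t$ this equals $\sum_{\omega\in\mathcal X_t}y_\omega$. A reservation $Z$ lies in at most one set $\mathcal X_t$. By~\eqref{eq:share}, it then contributes at most $\rad(Z)+\mst(Z)=\frac1\mu\sum_{v\in Z}y_v$. Each request belongs to $\mu$ reservations.
\end{proof}

The next lemma says that the ball of a deleted object has been cleared.

\begin{lemma}\label{lem:dead}
If an object $\omega$ is deleted in stage $t$ and $t_v>t$, then $\rad(\omega)<d(\omega,v)+\rho_v$.
\end{lemma}
\begin{proof}
The ball of $\omega$ contains no object deferred in stage $t$ and no anchor of a later stage. If $\st(v)\le t$, then $v$ is deferred in stage $t$. Otherwise there is an anchor of a later stage at distance $\rho_v$ from $v$.
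\end{proof}

Proposition~\ref{prop:anchors} follows from Lemma~\ref{lem:cost} and the next lemma.

\begin{lemma}\label{lem:group}
Every group $Q$ satisfies $y(Q)\le11\,\kappa(|Q|)\,\ell(Q)$.
\end{lemma}
\begin{proof}
Let $k=|Q|$ and $\ell=\ell(Q)$. Parametrize the walk of $Q$ by arc length, starting at its anchor, and let $z_v\in[0,\ell]$ be a position at which it visits $v$. Since $z_v\ge\rho_v$, the interval $J_v=[z_v-\rho_v,z_v]$ lies in $[0,\ell]$. For $X\subseteq Q$, let $\|X\|$ be the measure of $\bigcup_{v\in X}J_v$. We need two facts.

The first is that
\begin{equation}\label{eq:layer}
y(X)\le4\|X\|\qquad\text{for all }X\subseteq Q\cap S_t .
\end{equation}
By treating the components of $\bigcup_{v\in X}J_v$ separately, we may assume that this union is an interval of length $\lambda$. Then $\mst(X)\le\lambda$, and all radii in $X$ are at most $3\lambda$. So $X$ contains no leader at $x\ge3\lambda$. At smaller $x$, the number of leaders in $X$ is at most one plus the number of edges longer than $x$ in a minimum spanning tree of $X$. Integrating gives~\eqref{eq:layer}.

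The second is that
\begin{equation}\label{eq:grow}
J_u\cap J_v\neq\emptyset\ \text{ and }\ t_u<t_v\quad\Longrightarrow\quad \rho_u<\tfrac23\rho_v\ \text{ and }\ d(u,v)\le\rho_v.
\end{equation}
Indeed, $d(u,v)\le|z_u-z_v|\le\max\{\rho_u,\rho_v\}$, so Lemma~\ref{lem:dead} gives $3\rho_u<\max\{\rho_u,\rho_v\}+\rho_v$. This is impossible if $\rho_u\ge\rho_v$, and~\eqref{eq:grow} follows.

\smallskip\noindent\emph{The bound in terms of $k$.}
By~\eqref{eq:share}, the requests with $\rho_v\le\ell/k$ have total share at most $3\ell$. Consider the intervals of the other requests. By~\eqref{eq:grow}, those containing a given point belong to requests served in at most $1+\log_{3/2}k$ different stages. Summing~\eqref{eq:layer} over the stages gives
\[
y(Q)\le3\ell+4\ell(1+\log_{3/2}k)\le7\ell\log 2k.
\]

\smallskip\noindent\emph{The bound in terms of $\mu$.}
Let $c_i=4+i(4+3\mu)$. We show by induction on $i$ that $y(X)\le c_i\|X\|$ whenever all of $X\subseteq Q$ is served within one block $I$ of height $i$. This suffices, since $c_\mu\le11\mu^2$. The case $i=0$ is~\eqref{eq:layer}.

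Let $i\ge1$, and let $I_1$ and $I_2$ be the first and second half of $I$. We may again assume that the intervals of $X$ form one interval, of length $\lambda$. Let $t^*$ be the last stage in which a request of $X$ is served. Partition $X$ into four sets:
\begin{itemize}
\item $X^*$, the requests served in stage $t^*$;
\item $X_2$, the other requests served in $I_2$;
\item $X_1'$, the remaining requests whose interval meets the interval of a request in $X_2$;
\item $X_1''$, the rest.
\end{itemize}
The sets $X_1'$ and $X_1''$ are served in $I_1$. By~\eqref{eq:layer}, $y(X^*)\le4\lambda$. The intervals of $X_1''$ are disjoint from those of $X_2$, so induction gives $y(X_1'')+y(X_2)\le c_{i-1}\lambda$. It remains to show that $y(X_1')\le3\mu\lambda$.

Suppose $X_1'\ne\emptyset$, and let $Z$ be the first reservation of $I_1$ chosen in step~(iii) that contains a request $u\in X_1'$. The set $X_1'$ was a candidate at that moment, so
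\[
\rad(Z)\ge y(X_1')/\mu-\mst(X_1')\ge y(X_1')/\mu-\lambda .
\]
Choose $v\in X_2$ with $J_u\cap J_v\ne\emptyset$. By~\eqref{eq:grow}, $Z$ meets the ball of $v$. Now $Z$ is created before stage $t_v$, and $v$ is not deferred in stage $t_v$. Hence $Z$ is deleted in stage $t_v$ or earlier, and so before stage $t^*$. For any $v^*\in X^*$, Lemma~\ref{lem:dead} gives
\[
\rad(Z)<d(u,v^*)+\rho_{v^*}\le2\lambda.
\]
The two bounds on $\rad(Z)$ imply $y(X_1')\le3\mu\lambda$.
\end{proof}

\subsection{Following the predicted tour}\label{sec:follow}

Let $\mu=\max\{1,\lceil\log(1/\alpha)\rceil\}\le\log(2/\alpha)$, $m=2^\mu$ and $L=\hC/m\le\alpha\hC$. Define
\[
A_t=\{\hT(\tau):(t-1)L\le\tau\le tL\}\quad(1\le t\le m),\qquad A_{m+1}=\{o\}.
\]
A request with release date $r$ gets stage $\min\{m+1,\max\{1,\lceil r/L\rceil\}\}$. Groups are defined as before, now with $m+1$ stages. For a request set $P$, let
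\[
E(P)=\min\sum_Q\kappa(|Q|)\,\ell(Q),\qquad e(P)=48E(P),
\]
where the minimum is over all partitions of $P\setminus\hR$ into groups. The function $e$ is monotone and subadditive. The algorithm can evaluate it on any set of released requests.

\begin{lemma}\label{lem:E}
$E(R)\le2\kappa(k)\,\Gamma_k(R,\hR)$ for every $k$.
\end{lemma}
\begin{proof}
Take a hyperedge of an optimal cover, with set $Q$, predicted request $(\hat x,\hat r)$ and cost $\gamma$. The tour $\hT$ visits $\hat x$ at some time $\tau\ge\hat r$. All of $Q$ is released by time $\tau+\gamma$, so $\hT(\tau+\gamma)$ is an admissible anchor for $Q$. The walk that goes from there to $\hat x$ and then follows the tour of the hyperedge has length at most $2\gamma$. Keeping each unexpected request in just one such group gives the claim.
\end{proof}

\paragraph{Algorithm \textsc{Follow}.}
The server starts from $o$ at a time $t_0\ge\alpha\hC$. Let $P$ be the set of requests in $R\setminus\hR$ that were not served before $t_0$, including those not yet released. The server replays $\hT$. When it begins the $t$-th piece of $\hT$, it runs stage $t$ of \textsc{Defer} on the requests of $P$. It traverses each tree of the resulting forest, using each edge twice, when the replay reaches the anchor of that tree. After the replay, whenever it is at $o$ and requests are waiting, it completes an optimal tour of them.

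The $t$-th piece begins no earlier than $t_0+(t-1)L\ge tL$, so the requests of stage $t$ are known in time. The replay itself serves $R\cap\hR$.

\begin{lemma}\label{lem:follow}
\textsc{Follow} finishes by time $\max\{t_0+\hC,\,C^*\}+e(P)$.
\end{lemma}
\begin{proof}
Take a partition attaining $E(P)$. Since $o\in A_m$, its restriction to the requests of stages $1,\dots,m$ is a partition into groups in the sense of Proposition~\ref{prop:anchors}. So the replay ends by time $t_0+\hC+44E(P)$. The requests of stage $m+1$ lie in groups anchored at $o$, so every later tour has length at most $2E(P)$. Once the replay has ended and time $C^*$ has passed, the server needs only to complete its current tour and one more.
\end{proof}

\subsection{A robust algorithm}\label{sec:robust}

Let $s=\alpha\hC$. The following algorithm stops as soon as it receives the end signal.

\paragraph{Algorithm \textsc{DeferTrust}.}
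\begin{enumerate}
\item[(i)] At each time $s/2^j$ with $j\ge2$, serve the waiting requests if an optimal tour of them has length at most $s/2^j$.
\item[(ii)] At time $s/2$, let $P_1$ be the set of waiting requests and $\ell_1$ the length of an optimal tour of them. Serve $P_1$ if $\ell_1\le s/2+e(P_1)$.
\item[(iii)] Wait at $o$ until time $s$, if necessary. Let $P_2$ be the set of requests released in $(s/2,s]$ and $\ell_2$ the length of an optimal tour of them. Serve $P_2$ if $\ell_2\le e(P_2)$.
\item[(iv)] Run \textsc{Follow}.
\end{enumerate}
There is one exception to these rules. If a request is released at a time $r>s$ and $e(R_{\le r})>\hC/3$, the algorithm \emph{aborts} and switches to \textsc{Redesign} for good.

Only finitely many tours in~(i) have positive length, and each ends by the next decision time. Let $d_1=\max\{0,\ell_1-s/2\}$ if $P_1$ is served in~(ii), and $d_1=0$ otherwise. Let $d_2=\ell_2$ if $P_2$ is served in~(iii), and $d_2=0$ otherwise. Then \textsc{Follow} starts at time $s+d_1+d_2$, and $d_i\le e(P_i)$. If there is no abort, Lemma~\ref{lem:follow} bounds the makespan $C$ by
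\begin{equation}\label{eq:C}
C\le\max\{s+\hC,\,C^*\}+d_1+d_2+e(P)\le\max\{s+\hC,\,C^*\}+3e(R).
\end{equation}
The next two lemmas prove Theorem~\ref{thm:main} for \tsp.

\begin{lemma}\label{lem:smooth}
$C\le(1+\alpha)C^*+6e(R)+2\Lambda_\infty$. Hence $C\le(1+\alpha)C^*+578\,\kappa(k)\Lambda_k$ for every $k$.
\end{lemma}
\begin{proof}
Without an abort, the first bound follows from~\eqref{eq:C} and~\eqref{eq:splice}, as $s+\hC=(1+\alpha)\hC$. After an abort we have $\hC<3e(R)$, so Lemma~\ref{lem:redesign} and~\eqref{eq:splice} give
\[
C\le3C^*\le C^*+2(\hC+\Lambda_\infty)\le C^*+6e(R)+2\Lambda_\infty.
\]
The second bound follows from Lemma~\ref{lem:E}.
\end{proof}

\begin{lemma}\label{lem:robust}
$C\le\beta C^*$ for $\beta=2+2/\alpha$.
\end{lemma}
\begin{proof}
Note that $\beta\ge4$ and $\beta s/2=s+\hC$. By Lemma~\ref{lem:redesign} we may assume that there is no abort. We may also assume $C^*>0$.

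\emph{Case $C^*\le s/2$.} Take the largest $j\ge1$ with $C^*\le s/2^j$. At time $s/2^j$ all requests are released, and the algorithm starts a tour of those still waiting. So $C\le s/2^j+C^*<3C^*$.

\emph{Case $C^*>s/2$, with no release after time $s$.} Let $x=C^*-s/2$. Clearly $\ell_1-s/2\le x$. An optimal solution reaches its first request of $P_2$ after time $s/2$, and then serves all of $P_2$ and returns to $o$ within time $x$. That first request is therefore within distance $x$ of $o$, and $\ell_2\le2x$.

The set $P$ is contained in the union of those $P_i$ that the algorithm declined to serve. If $P_1$ was served then $d_1\le x$, and otherwise $e(P_1)<x$. If $P_2$ was served then $d_2\le2x$, and otherwise $e(P_2)<2x$. By subadditivity, $d_1+d_2+e(P)\le3x$. Now~\eqref{eq:C} gives $C\le\max\{\beta s/2,\,C^*\}+3x\le\beta C^*$.

\emph{Case of a release after time $s$.} Then $C^*>s$, and $e(R)\le\hC/3$ because the last release caused no abort. By~\eqref{eq:C},
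\[
C\le\max\{s+2\hC,\ C^*+\hC\}\le(1+2/\alpha)\,C^*.\qedhere
\]
\end{proof}

\subsection{Extensions}

\paragraph{Online dial-a-ride with predictions.}
A request $(x^s,x^d,r)$ is now a ride of length $d(x^s,x^d)$. The server carries one ride at a time and cannot set it down early. In~\cite{B}, the tour of a hyperedge anchored at $(x^s,x^d,r)$ starts either from $x^s$ at time $r$ or from $x^d$ at time $r+d(x^s,x^d)$, whichever is cheaper. A correctly predicted ride covers itself for free. Every hyperedge that covers an unexpected ride costs an additional $D$, the length of the longest ride in $R\cap\hR$. The inequalities~\eqref{eq:splice} hold as before.

We may assume that $\hT$ carries each ride along a shortest path without waiting. We make three changes.
\begin{enumerate}
\item[(a)] \textsc{Redesign} completes its current ride before returning. This takes at most $C^*$ including the way back to $o$, so Lemma~\ref{lem:redesign} still holds.
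\item[(b)] The sets $A_t$ use only those times at which $\hT$ is not strictly inside a ride. The replay drives absent or already served rides empty.
\item[(c)] In \textsc{Defer} and in groups, an unexpected ride is represented by its source. On reaching the source, \textsc{Follow} carries the ride and comes back. We add the total length of the rides in $P\setminus\hR$ to $E(P)$.
\end{enumerate}
The proofs of Lemma~\ref{lem:follow}, Lemma~\ref{lem:robust} and the first bound of Lemma~\ref{lem:smooth} apply unchanged. So the following replacement for Lemma~\ref{lem:E} completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
For \darp, $E(R)\le5\mu^2\Lambda_\infty$.
\end{lemma}
\begin{proof}
Take an optimal cover of $R$ by $\hR$. For a hyperedge of cost $\gamma$ that covers an unexpected ride, let $\tau$ be the time of the pickup or delivery in $\hT$ at which its tour is anchored. If $\hT$ is not strictly inside a ride at time $\tau+\gamma$, form a group of length at most $2\gamma$ as in Lemma~\ref{lem:E}.

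Otherwise, merge all hyperedges whose time $\tau+\gamma$ falls inside the same predicted ride into one group. Its walk starts at the destination of that ride, which is an admissible anchor, and runs backwards along the ride. For each merged hyperedge it makes a round trip of length at most $3\gamma$ from $\hT(\tau+\gamma)$. If the ride is in $R$, its length is at most $D$, which is at most the cost of any of the merged hyperedges. The rides in $\hR\setminus R$ have total length at most $\Gamma_\infty(\hR,R)$, because the tours of a cover must carry them all.

So the groups have total length at most $4\Gamma_\infty(R,\hR)+\Gamma_\infty(\hR,R)$. Finally, the unexpected rides have total length at most $\Gamma_\infty(R,\hR)$.
\end{proof}

\paragraph{Better robustness without an error bound.}
If no dependence on the error is required, the algorithm may discard the prediction at the first discrepancy.

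\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Call the sets $\hR_{\le\tau}$ \emph{prefixes}, and let $q=\alpha/(1+\alpha)$. The time intervals
\[
I_j=[\alpha q^j\hC,\ (1+\alpha)q^j\hC]\qquad(j\ge0)
\]
have length $q^j\hC$ and overlap only in their endpoints. During $I_j$, the server replays an optimal tour for the largest prefix whose optimal makespan is at most $q^j\hC$. Only finitely many of these tours move the server. It switches to \textsc{Redesign} as soon as an actual request is released at a time $\tau$ with $R_{\le\tau}\ne\hR_{\le\tau}$.

If $R=\hR$, the server finishes by time $(1+\alpha)\hC$. If it switches, its ratio is at most $3<1/\alpha+2+\alpha$. If it never switches, then $R$ is a prefix. Assuming $C^*>0$, choose $j$ with $q^{j+1}\hC<C^*\le q^j\hC$. The server finishes by the end of $I_j$, which is before time $(1+\alpha)C^*/q=(1/\alpha+2+\alpha)\,C^*$.
\end{proof}

\section*{Concluding remarks}

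For deterministic algorithms with consistency $1+\alpha$, the price of the smallest cover error is $\Theta(\log^2(1/\alpha))$, and the best accompanying robustness is $2/\alpha$ up to an additive constant. We do not know whether the factor $\log 2k$ is tight for finite $k$, or whether it extends to \darp. The adversary in Theorem~\ref{thm:lb} is adaptive, so randomized algorithms may do better. A polynomial-time version of our algorithm also remains open.

\appendix

\section{A lower bound on the error dependence}\label{app:lb}

We analyze a game on a tree and then realize it as a routing instance.

\subsection{A marking game}

The game is played on a complete binary tree with leaves at level $0$ and root at level $h\ge1$. We identify a node with the set of its leaves and give the leaves the uniform probability measure. In stage $t=1,\dots,h$, the adversary \emph{marks} some nodes of level $t$, and then the player \emph{buys} some nodes of level $t$. After stage $t$, a node of level $t$ is \emph{pending} if its subtree contains a marked node that has not been bought and has no bought ancestor.

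Let $A$ be the sum of the measures of the bought nodes. Let $P=1$ if the root is pending at the end, and $P=0$ otherwise. Let $N$ be the union of the marked nodes. We want to make $A+P$ much larger than the measure of $N$. For the induction to work, we allow the leaves to have weights.

Put $c=2^{-12}$. For a real function $f$ on the leaves, let $\|f\|^2=\int f^2$ and $W=\int_N(1+f)$. Call a pair $(r,h)$ \emph{hard} if, for every $f$, the adversary has a strategy in the game of height $h$ that guarantees
\begin{equation}\label{eq:hard}
A+P\ \ge\ rW+\frac r{32}W^2+c-r\|f\|^2 .
\end{equation}

The pair $(\frac12,1)$ is hard. If the adversary marks the root, then $A+P\ge1$. Moreover $W=1+\int f$, so $W\le\frac32+\frac12\|f\|^2$ and $W^2\le2+2\|f\|^2$. The right side of~\eqref{eq:hard} is then less than $1$.

\begin{lemma}\label{lem:step}
If $(r,h)$ is hard and $r\ge\frac12$, then $\big(r+\sqrt r/128,\ 512(h+6)\big)$ is hard.
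\end{lemma}
\begin{proof}
Fix $f$, and divide the stages into $512$ rounds of $h+6$ stages each. At a boundary between rounds, let $A$, $N$ and $W$ denote their current values. Let $\bar q$ be the measure of the pending nodes of the current level. For a node $x$ of this level, let $1+G(x)$ be the average over $x$ of $(1+f)\mathbf 1_{N^c}$. Thus $\int G=\int f-W$. We use the potential
\[
\Psi=A+\frac{\bar q}2-rW-\frac r2\int G^2+\frac r2\|f\|^2,
\]
which is initially $0$.

\smallskip\noindent\emph{One round.}
Consider a round that leads from level $\ell$ to level $\ell+h+6$, and a node $B$ of the latter level. Rescale the measure so that $B$ has measure $1$. Let $q$ be the pending fraction of $B$ at level $\ell$, and let $a$ and $V$ be the mean and variance of $G$ on $B$. We write $\Delta$ for the change during the round that is due to $B$. Call $B$ \emph{active} if $q\le\frac12$ and $a^2\le2^{-7}/r$.

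If $B$ is not active, the adversary marks nothing in it. If $B$ ends the round pending, then $\Delta\bar q\ge0$. Otherwise $\Delta A\ge q=-\Delta\bar q$. In both cases $W$ is unchanged and $\int G^2$ drops by $V$, so $\Delta\Psi\ge0$.

Now let $B$ be active, so that $|a|\le\frac18$ and $ra^4\le c/2$. On the level-$\ell$ nodes of $B$ define
\[
g=(1-a)(1+G)-1=(1-a)(G-a)-a^2.
\]
Its mean square on $B$ satisfies
\begin{equation}\label{eq:g}
r\|g\|_B^2=r(1-a)^2V+ra^4\le2rV+c/2.
\end{equation}
The node $B$ has $64$ descendants at level $\ell+h$. By averaging, one of them, $Y$, satisfies
\begin{equation}\label{eq:Y}
r\|g\|_Y^2+q_Y\le r\|g\|_B^2+q,
\end{equation}
where $\|g\|_Y^2$ and $q_Y$ are the mean square of $g$ and the pending fraction in $Y$. The adversary plays its strategy for $(r,h)$ and $g$ inside $Y$, treating the level-$\ell$ nodes as leaves. It marks nothing else in $B$.

Let $A_Y$ and $P_Y$ be the outcome of this subgame, in its own normalization, and let $w=\Delta W$. The weighted union in the subgame equals $64(1-a)w$. Dividing~\eqref{eq:hard} by $64$ and using $2(1-a)^2\ge\frac12$, we get
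\begin{equation}\label{eq:sub}
\frac{A_Y+P_Y}{64}\ \ge\ r(1-a)w+\frac r2w^2+\frac{c-r\|g\|_Y^2}{64}.
\end{equation}
We claim that
\begin{equation}\label{eq:pay}
\Delta A+\frac{\Delta\bar q}2\ \ge\ \frac{A_Y+P_Y+q-q_Y}{64}.
\end{equation}
If $B$ ends pending, this holds because $\Delta A\ge A_Y/64$ and $\Delta\bar q/2=(1-q)/2\ge\frac14$. Suppose that $B$ does not end pending. Then the purchases of this round outside the subgame cover all pending level-$\ell$ nodes in $B\setminus Y$, and they cover $Y$ if $P_Y=1$. Hence $\Delta A\ge(A_Y+P_Y)/64+q-q_Y/64$ and $\Delta\bar q=-q$, which again gives~\eqref{eq:pay}.

The new value of $G$ on $B$ is $a-w$, so $\Delta\int G^2=w^2-2aw-V$. When we combine this with~\eqref{eq:Y}, \eqref{eq:sub} and~\eqref{eq:pay}, all terms containing $w$ cancel. By~\eqref{eq:g},
\[
\Delta\Psi\ \ge\ \frac{c-r\|g\|_B^2}{64}+\frac{rV}2\ \ge\ \frac c{128}.
\]

\smallskip\noindent\emph{Stopping.}
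The three quantities $\Psi$, $\bar q/2$ and $\frac r4\int G^2$ are nonnegative at every boundary. The adversary stops marking at the first boundary where one of them is at least $2c$. Before that, Markov's inequality shows that the nodes $B$ with $q>\frac12$ have total measure at most $8c$, and those with $a^2>2^{-7}/r$ have total measure at most $\frac14$. So the active nodes have measure at least $\frac12$, and the round raises $\Psi$ by at least $c/256$. Hence the adversary stops after at most $512$ rounds.

The nodes pending at that moment are either covered by later purchases or make $P=1$. The final value of $A+P$ is therefore at least the value of $A+\bar q$ at the stop, and
\begin{align*}
A+P&\ge\Psi+\frac{\bar q}2+rW+\frac r2\int G^2-\frac r2\|f\|^2\\
&\ge2c+rW+\frac r4\int G^2-\frac r2\|f\|^2
\ \ge\ 2c+rW+\frac r8W^2-\frac{3r}4\|f\|^2.
\end{align*}
The last step uses $\int G^2\ge(\int f-W)^2\ge W^2/2-\|f\|^2$. Finally, $c+\frac r{16}W^2\ge\frac{\sqrt r}{128}W$ by the inequality of arithmetic and geometric means. Since $r'=r+\sqrt r/128$ lies between $r$ and $2r$, we obtain~\eqref{eq:hard} with $r'$ in place of $r$.
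\end{proof}

Each application of Lemma~\ref{lem:step} increases $\sqrt r$ by at least $1/512$ and multiplies the height by at most $2^{12}$. Taking $f=0$ gives the following.

\begin{proposition}\label{prop:game}
For every $j\ge1$ there is an even height $m\le2^{12j}$ at which the adversary can force $A+P\ge rU+c$, where $r=(j/512)^2$ and $U$ is the measure of the union of the marked nodes.
\end{proposition}

\subsection{From the game to routing}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $j$, and take $m$ and $r$ from Proposition~\ref{prop:game}. Put $n=16/c$, $b=n2^m$ and $X=2nm^2$.

\smallskip\noindent\emph{The space.}
Start with the rectangle $[0,b]\times[0,2^m]$ under the $\ell_1$ metric, with origin $(0,0)$. The dyadic intervals of length $2^t$ on its bottom side are the level-$t$ nodes of $n$ trees of height $m$. For a node of level $t\ge1$, its \emph{foot} is the midpoint of its interval, and its \emph{hub} is the point at height $2^t$ above the foot. To each hub of level $t$ we attach $2^t$ \emph{spikes}, which are segments of length $X$. The spikes ensure that postponing visits to hubs is expensive.

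\smallskip\noindent\emph{The prediction.}
A reference tour visits the hubs level by level, from left to right for odd $t$ and from right to left for even $t$. It traverses each spike in both directions. Let $T_0=0$, let $T_t$ be the time at which it completes level $t$, and let $T$ be its makespan. It spends time $2Xb$ in the spikes of each level. In the rectangle it spends at most $mb+2^{m+1}\le2mb$ in total. Hence
\begin{equation}\label{eq:T}
T\le2Xbm+mb+2^{m+1}\le6n^2m^32^m,\qquad T-T_t\le2Xb(m-t)+2mb.
\end{equation}
The set $\hR$ has a request with release date $T_{t-1}$ at every hub and every spike tip of level $t$. So $\hC\le T$.

\smallskip\noindent\emph{The input.}
All predicted requests appear. In addition, we run the adversary of Proposition~\ref{prop:game} in each of the $n$ trees. When it marks a node of level $t$, we release a request at the foot of that node at time $T_{t-1}$.

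Let \emph{window} $t$ be $[T_{t-1},T_t)$ for $t<m$, and let window $m$ be all time from $T_{m-1}$ on. The player buys a node of level $t$ if, during window $t$, the algorithm serves the foot request of a marked node in its subtree. The marks of level $t$ thus depend only on what the algorithm does before $T_{t-1}$. Every request is eventually served, so no root is pending at the end.

Let $A$ and $U$ now denote sums over the $n$ trees, and let $k_t$ be the number of nodes bought at level $t$. Then
\begin{equation}\label{eq:A}
\sum_t k_t2^t=2^mA,\qquad rU+16\le A\le mn.
\end{equation}

\smallskip\noindent\emph{The error.}
Consider a maximal marked node, of level $t$. The foot requests in its subtree are released by time $T_{t-1}$, and a tour of length $4\cdot2^t$ from its hub serves them all. Since $\hR\subseteq R$, it follows that $\Lambda_\infty\le4\cdot2^mU$. By~\eqref{eq:splice}, $C^*\le T+\Lambda_\infty$.

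\smallskip\noindent\emph{The makespan.}
We claim that the makespan $C$ of the algorithm satisfies
\begin{equation}\label{eq:extra}
C-T\ge2^m(A/2-6).
\end{equation}
By~\eqref{eq:A} this is clear if $C-T>2mb$, so assume $C-T\le2mb$.

Let $u_t$ be the number of level-$t$ hubs that the server does not visit in the closure of window $t$. Then $u_m=0$. For $t<m$, consider the spikes at these hubs together with all spikes of higher levels. Except for at most one, in which the server is located at time $T_t$, each of them must be traversed in both directions after $T_t$. So
\[
C\ge T_t+2X\big(u_t2^t+(m-t)b-1\big).
\]
With~\eqref{eq:T} this gives $u_t2^t\le1+2mb/X=1+2^m/m$, and hence $\sum_tu_t2^t\le2^{m+1}$.

In the closure of window $t$, the server visits $b/2^t-u_t$ hubs of level $t$, and it visits feet in $k_t$ different intervals of level $t$. At least $k_t/2$ of these intervals are pairwise nonadjacent. One visited foot from each of them, together with the visited hubs, forms a set of points at pairwise distance at least $2^t$. So during window $t$ the server travels at least $b-u_t2^t+k_t2^t/2-2^t$ inside the rectangle. Summing over $t$ and adding the time in the spikes gives
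\[
C\ge2Xbm+mb-4\cdot2^m+2^mA/2.
\]
Together with~\eqref{eq:T}, this proves~\eqref{eq:extra}.

\smallskip\noindent\emph{Conclusion.}
Suppose $\alpha\le1/(6n^2m^3)$, so that $\alpha T\le2^m$. By~\eqref{eq:A} and~\eqref{eq:extra},
\[
C\ \ge\ T+2^{m+1}+\frac r2\,2^mU\ >\ (1+\alpha)T+\frac r8\Lambda_\infty\ \ge\ (1+\alpha)C^*+\Big(\frac r8-2\Big)\Lambda_\infty.
\]
Hence $K>r/8-2$. Since $m\le2^{12j}$ and $n$ is a constant, we can choose $j=\Omega(\log(1/\alpha))$. Then $r=\Omega(\log^2(1/\alpha))$.
\end{proof}

\section{A lower bound on the robustness}\label{app:rob}

The cover error does not charge for a request that appears early at a predicted location. The adversary can therefore play a classical lower-bound instance without causing any error.

\begin{proof}[Proof of Theorem~\ref{thm:roblb}]
Choose $\sigma$ slightly larger than $\alpha/(2-\alpha)$ and put $s=\alpha(1+\sigma)$. Then $s<2\sigma<\frac12$. Choose $n$ so large that $\delta=\sigma/n$ satisfies $2\sigma-\delta>s$. The space is a star with center $o$. It has $n$ short edges of length $\delta/2$, whose ends we call leaves, and one edge of length $\frac12$ with end $z$. The prediction consists of $(z,\frac12)$ and one request at each leaf with release date $1$.

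We build a set $R'$ against the algorithm. Every leaf is requested at time $0$. Whenever the algorithm serves a leaf at a time $\tau<\sigma$, that leaf is requested again at time $\tau+\delta/2$. Every leaf must then be visited at time $\sigma$ or later, so the algorithm cannot complete $R'$ before time $2\sigma-\delta>s$.

On the other hand, the last release dates of different leaves, if positive, differ by at least $\delta$. So the $i$-th smallest of them is at most $i\delta+\delta/2$. Visiting the leaves in this order serves $R'$ with makespan $\sigma+\delta$.

First let the input be $R'\cup\hR$. Then $\Lambda_1=0$ and $C^*\le1+\sigma$, so the algorithm finishes by time $1+\sigma+s<2$. It must therefore serve $z$ before any request with release date $1$. After serving $z$ it needs time at least $\frac12+\sigma$, so it serves $z$ at a time in $[\frac12,\frac12+s]$. Consequently the server is not at $o$ during $(s,\frac12]$, and at time $\frac12$ it is at distance at least $\frac12-s$ from $o$.

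Now let the input be $R'$. The two inputs agree before time $\frac12$. The algorithm receives no end signal by time $s$, and it does not return to $o$ during $(s,\frac12]$. So it moves exactly as before until time $\frac12$, and it finishes no earlier than $1-s$. Its ratio is at least $(1-s)/(\sigma+\delta)$, which tends to $2/\alpha-3$ as $\sigma\to\alpha/(2-\alpha)$ and $n\to\infty$.
\end{proof}

\end{document}
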